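\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cO}{{\cal O}}
\newcommand{\stmt}[1]{\parbox{0.85\textwidth}{\itshape #1}}

\begin{document}

\title{Instantons on noncommutative $\CP^N$:\\ an exact Bogomolny bound and its solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give BPS equations on noncommutative $\CP^N$ which have solutions with non-zero curvature, and we solve them. Gauge fields are made tangential by a projector constraint, and the curvature is split into types by a gauge covariant spectral projection. We obtain a Chern-Weil formula and a Bogomolny bound which are exact in the finite dimensional Fock representation. The action is the Yang-Mills action with a weight that tends to one in the commutative limit. On $\CP^2$ with $\hbar=1/L$, the solutions with charges $(r,c_1,c_2)$ correspond bijectively to the points of the Gieseker moduli space once $L$ exceeds an explicit bound, which is optimal in rank one. On $\CP^N$, every polystable sheaf gives a solution for large $L$. Localized $U(1)$ solutions are written in closed form.
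\end{abstract}

\section{Introduction}

Gauge theories on noncommutative spaces arise on D-branes in a $B$ field \cite{SW} and around classical solutions of matrix models \cite{IKKT}. Their instantons are well understood on noncommutative ${\mathbb R}^4$ \cite{NS}. Much less is known on compact spaces, whose Fock spaces are finite dimensional.

Sako, Suzuki and Umetsu \cite{SSU} formulated gauge theories on noncommutative $\CP^N$ in a Fock representation and proposed BPS-like equations for $N=1,2$. All the solutions they found have $\cF_{ab}=0$. They asked how to solve such equations systematically, whether solutions with $\cF_{ab}\neq0$ exist, and which invariants classify them. They also wrote a tangential instanton equation on commutative $\CP^2$ and left its noncommutative version open. Earlier, Grosse and Steinacker \cite{GS} had found homogeneous solutions of second order equations on fuzzy $\CP^2$. They noted that self-duality and Chern numbers were available only in the commutative limit, and posed the problem of finding localized instantons and their moduli. We know of no later solution of these problems.

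Let us recall the commutative picture. On a K\"ahler manifold, the Chern-Weil formula bounds the Yang-Mills action from below. The bound is attained when
\begin{equation}
F^{0,2}=0,\qquad g^{i\bar j}F_{i\bar j}={\rm const}\cdot 1, \label{HYM}
\end{equation}
and the irreducible solutions correspond to slope stable bundles \cite{Don,UY}. The slope of a sheaf of rank $r$ on $\CP^N$ is $c_1/r$. A torsion-free sheaf $E$ is (Gieseker) stable if every non-zero proper subsheaf has a smaller reduced Hilbert polynomial $\chi(E(j))/r$ for $j\gg0$. It is polystable if it is a direct sum of stable sheaves with the same reduced polynomial. Polystable sheaves are the points of the Gieseker moduli space \cite{HL}.

In this article we establish a counterpart of this picture at finite $\hbar=1/L$. We first show that the equations of \cite{SSU} on $\CP^1$ have only flat solutions, and that the constant tensor required there on $\CP^2$ does not exist. We then construct the noncommutative tangential equations for all $N$ and derive them from an exact Bogomolny bound. Our main result is that their solutions on $\CP^2$, modulo gauge transformations, correspond bijectively to polystable sheaves whenever
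\begin{equation}
L+\frac{c_1}{r}>\max\{0,\ \Delta-2\},\qquad \Delta=2rc_2-(r-1)c_1^2. \label{range}
\end{equation}
For $N\geq3$ and large $L$ we prove the same correspondence for those solutions whose associated sheaf is torsion-free with the prescribed Hilbert polynomial.

Several ingredients come from earlier work. The projector constraint and its moment map were used on the fuzzy sphere by Steinacker and Szabo \cite{SS}, following a similar constraint in \cite{GS}. The moment map equation is solved by King's theorem \cite{King}. Related quantizations of (\ref{HYM}) are balanced metrics \cite{Wang,And} and Nekrasov's infinite dimensional equation \cite{BK}. Quiver descriptions of moduli of sheaves on $\CP^2$ are known from monads and from Bridgeland stability \cite{DLP,Ohk,LZ,Mai}. In any dimension, \'Alvarez-C\'onsul and King \cite{AK} describe semistable sheaves by their sections in two degrees $n\ll m$. The gauge theory forces $m=n+1$, which their theorem does not cover. We treat this case with a growth estimate that follows from the same identity as the Bogomolny bound.

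Section \ref{s2} recalls the gauge theories and examines the equations of \cite{SSU}. Section \ref{s3} introduces tangential fields and proves the Chern-Weil formula. In Section \ref{s4} we derive and solve the BPS equations. Section \ref{s5} contains conclusions, and the longer proofs are in the appendices.

\section{Preliminaries to gauge theories in the Fock representation}\label{s2}

Let $\hbar=1/L$ with $L$ a positive integer, and put $\kappa=L+1$. Let $V\cong{\mathbb C}^{N+1}$ be the space of linear forms on $\CP^N$. The hermitian generators $t_a$ of $su(N+1)$ on $V$ satisfy $[t_a,t_b]=if_{abc}t_c$ and $\tr t_at_b=\delta_{ab}$. The Fock space of \cite{SSU} is $\Sym^LV$, and the Killing potentials act on it as the generators ${\cal P}_a$. The integral is $v\Tr$, where $v=(2\pi)^NL!/(L+N)!$.

A $U(r)$ gauge field is a set of hermitian operators $Q_a={\cal P}_a-i{\cal A}_a$ on $H_0={\mathbb C}^r\otimes\Sym^LV$. As in \cite{GS}, we describe non-trivial bundles by allowing $H_0$ to have any dimension $n_0$. Gauge transformations are conjugations by $U(n_0)$. With a hermitian adjoint scalar $\phi$, the curvature and the action of \cite{SSU} are
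\begin{gather}
\cF_{ab}=i[Q_a,Q_b]+f_{abc}Q_c,\qquad {\cal D}_a\phi=[Q_a,\phi],\\
S=\frac v4\Tr\left(\cF_{ab}\cF_{ab}-2\,{\cal D}_a\phi\,{\cal D}_a\phi\right). \label{S}
\end{gather}

On $\CP^1$, with the generators rescaled so that $f_{abc}=\epsilon_{abc}$, the equations of \cite{SSU} are ${\cal B}_a\pm i{\cal D}_a\phi=0$, where ${\cal B}_a=\frac12\epsilon_{abc}\cF_{bc}$. The Bianchi identity $[Q_a,{\cal B}_a]=0$ gives
\begin{equation}
\Tr{\cal B}_a{\cal B}_a=\mp i\Tr{\cal B}_a[Q_a,\phi]=\pm i\Tr[Q_a,{\cal B}_a]\phi=0 .
\end{equation}
Hence the solutions are exactly the representations $Q_a$ of $su(2)$ with a commuting $\phi$, and all of them are flat.

On $\CP^2$, the equations of \cite{SSU} include $T_{abcd}\cF_{cd}=2\lambda\cF_{ab}$. Here $T$ is a real constant four-form on ${\mathbb R}^8$, which is required to satisfy
\begin{equation}
T_{abcd}T_{cdef}=2\lambda^2(\delta_{ae}\delta_{bf}-\delta_{af}\delta_{be}),\qquad\lambda\neq0. \label{TT}
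\end{equation}
We prove in Appendix \ref{aA} that no such $T$ exists.

A general difficulty lies behind these facts. The fields form a vector space containing flat configurations, so a polynomial that is invariant under all deformations takes its flat value everywhere. Topological charges must therefore come from constraints or from spectral data.

\section{Tangential gauge fields and the Chern-Weil formula}\label{s3}

Put $t_0=(N+1)^{-1/2}$ and $Q_0=\phi$, let Greek indices include $0$, and set $f_{0\beta\gamma}=0$. Then $\sum t_\alpha\otimes t_\alpha$ is the exchange operator $\sigma$ on $V\otimes V$. Consider $Q=\sum t_\alpha\otimes Q_\alpha$ on $V\otimes H_0$. In the vacuum, with a suitable constant $\phi$, this operator is $1$ plus the sum of the $L$ exchanges of $V$ with a factor of $\Sym^LV$. It is thus $\kappa$ times the projector onto ${\mathbb C}^r\otimes\Sym^{L+1}V$. We call a field \emph{tangential} if
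\begin{equation}
Q=\kappa P,\qquad P^2=P=P^\dagger. \label{con}
\end{equation}
Let $H_1$ be the image of $P$ and $n_1=\dim H_1$. The tangential fields with given $n_0,n_1$ form a Grassmannian. We define operators on $H_0$ by
\begin{equation}
R=\tr_VP,\qquad \cK=\kappa(\kappa+N)-\kappa^2R .
\end{equation}
In the vacuum $R=1+N/\kappa$ and $\cK=0$.

On $V\otimes V\otimes H_0$, let $P_1$ and $P_2=\sigma P_1\sigma$ denote $P$ acting through the first and the second copy of $V$. Since $f_{abc}\,t_a\otimes t_b=i[t_c\otimes1,\sigma]$, we have
\begin{equation}
\cF:=\sum t_\alpha\otimes t_\beta\otimes\cF_{\alpha\beta}=i\kappa[P_1,\kappa P_2+\sigma],\qquad S=\frac v4\Tr\cF^2. \label{F}
\end{equation}
Thus $\cF$ is off-diagonal with respect to $P_1$, and also with respect to $P_2$ because $\sigma\cF\sigma=-\cF$. The projections $[P_i,[P_i,\cdot\,]]$ play the role of the tangential projection $h_{ab}$ of \cite{SSU}, and they fix $\cF$ exactly.

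Our main tool is the hermitian operator
\begin{equation}
M=P_1\sigma P_1\quad\text{on}\quad {\rm im}\,P_1\cong V\otimes H_1 .
\end{equation}
Let $1\geq m_1\geq m_2\geq\cdots\geq-1$ be its eigenvalues, and put $u_i=\kappa(\kappa m_i+1)$. With $B=P_1\sigma(1-P_1)$ we have $BB^\dagger=1-M^2$ and $P_1P_2(1-P_1)=MB$. Therefore
\begin{equation}
P_1\cF(1-P_1)=i\kappa(\kappa M+1)B,\qquad S=\frac v2\sum_iu_i^2(1-m_i^2). \label{Sspec}
\end{equation}
Let $\tr_2$ be the trace over the second copy of $V$. From $\tr_2\sigma=1$ and $M^2=P_1P_2P_1$ we obtain two identities on $H_1$,
\begin{equation}
\tr_2M=1,\qquad \tr_2M^2=P(1\otimes R)P. \label{key}
\end{equation}

By (\ref{Sspec}), the eigenvalues cluster near $1$, $-1/\kappa$ and $-1$ when $\|\cF\|\ll\kappa^2$. In the vacuum only $1$ and $-1/\kappa$ occur. Given an integer $n_2$, we call a field \emph{admissible} if $m_i>\frac12$ for $i\leq n_2$ and $|m_i|<\frac12$ for $i>n_2$. On admissible fields $n_2$ is a locally constant function of the field, like the charge of an admissible lattice gauge field \cite{Lus}.

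The operator $\Sigma=P_1\sigma+\sigma P_1-\sigma$ commutes with $P_1$ and $\sigma$, hence with $\cF$, and it equals $M$ on ${\rm im}\,P_1$. Let $\Pi$ be its spectral projection for the interval $(-\frac12,\frac12)$. For an admissible field, we call $\Pi\cF$ the $(1,1)$ part of the curvature and $(1-\Pi)\cF$ the $(2,0)+(0,2)$ part. We measure these parts by
\begin{equation}
\cE^{1,1}=\sum_{i>n_2}u_i^2,\qquad
\cE^{0,2}=\sum_{i\leq n_2}\left(\kappa^2(\kappa+1)^2-u_i^2\right). \label{EE}
\end{equation}
These sums make sense for every tangential field once $n_2$ is fixed. Each term of $\cE^{0,2}$ equals $\kappa^3(1-m_i)(\kappa m_i+\kappa+2)$, so it is non-negative and vanishes only for $m_i=1$. Our action is
\begin{equation}
\hat S=\frac v2\left(\cE^{1,1}+\cE^{0,2}\right). \label{Shat}
\end{equation}
On admissible fields it is a weighted form of (\ref{S}):
\begin{equation}
\hat S=\frac v4\Tr\left(w(\Sigma)\cF^2\right),\qquad
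w(m)=\begin{cases}\dfrac1{1-m^2}&|m|<\frac12,\\[3mm]
\dfrac{\kappa(\kappa m+\kappa+2)}{(1+m)(\kappa m+1)^2}&m>\frac12 .\end{cases} \label{w}
\end{equation}
The value $w(-1)$ is irrelevant, since $\cF=0$ where $\Sigma=-1$. Note that $w(0)=1$ and $w(1)=\kappa/(\kappa+1)$.

We now take the full traces of (\ref{key}), which give
\[
\sum_i u_i^2=\kappa^2\left(\kappa^2\Tr R^2+(2\kappa+N+1)n_1\right).
\]
Subtracting $\Tr\cK^2$ cancels $\Tr R^2$, and $\Tr R=n_1$. We arrive at the Chern-Weil formula
\begin{gather}
\cE^{1,1}-\cE^{0,2}-\Tr\cK^2=\kappa^2\tau, \label{CW}\\
\tau=(\kappa+N)^2(n_1-n_0)-(\kappa+1)^2(n_2-n_1)-N(N-1)n_1 .
\end{gather}
It holds for every tangential field, and $\tau$ is an integer.

We read the three integers as $n_j=\chi(E(L+j))$ for a $K$-theory class $E$. For $E=\cO(t)$, substitution gives $\tau=-t^2\binom{L+t+N}{N-2}$. Line bundles span $K$-theory, so in general $\tau=-2\,{\rm ch}_2(E)L^{N-2}/(N-2)!+O(L^{N-3})$ for $N\geq2$. On $\CP^2$ the triple $(n_0,n_1,n_2)$ is equivalent to a triple of integers $(r,c_1,c_2)$, with $r=n_2-2n_1+n_0$, and
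\begin{equation}
\tau=2c_2-c_1^2
\end{equation}
with no correction in $\hbar$.

Let us check the commutative limit in the star product description, with the gauge field kept finite as $\hbar\to0$. Write $Q=\kappa P_{\rm vac}+A$. The projector $P_{\rm vac}$ tends to the tautological rank one projector $\pi$, which splits $V$ as $\ell\oplus\ell^\perp$. The constraint (\ref{con}) becomes $\pi A+A\pi=A$. Off-diagonal matrices form the tangent space of $\CP^N$, so $A$ is an ordinary gauge field and $\phi$ keeps its vacuum value. Then $\cF_{ab}\to\zeta_a^\mu\zeta_b^\nu F_{\mu\nu}$, where $\zeta_a$ are the Killing vectors.

The $(1,1)$ part of this limit exchanges $\ell\otimes\ell^\perp$ and $\ell^\perp\otimes\ell$, where $\Sigma\to0$. The remaining part exchanges $\ell\otimes\ell$ and $\Lambda^2\ell^\perp$, where $\Sigma\to1$. Hence $\Pi$ becomes the usual type projection, and $\hat S$ becomes the Yang-Mills action. Finally, (\ref{Sspec}) and (\ref{key}) give
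\begin{equation}
P(1\otimes\cK)P=\tr_2\left[\kappa(\kappa M+1)(1-M)\right]=-i\tr_2\left[(1+M)^{-1}P_1\cF\sigma P_1\right].
\end{equation}
In the limit, $P_1\cF\sigma P_1$ is the matrix $F_{i\bar j}$ on $\ell\otimes\ell^\perp$, where $M=0$. So $\cK$ tends to a constant multiple of $g^{i\bar j}F_{i\bar j}$.

\section{BPS equations on noncommutative $\CP^N$ and their solutions}\label{s4}

\subsection{Bogomolny bound and BPS equations}

The average $\bar\cK=\Tr\cK/n_0$ depends only on $n_0$ and $n_1$. By (\ref{CW}),
\begin{equation}
\frac2v\hat S=2\cE^{0,2}+\Tr(\cK-\bar\cK)^2+\cE_0\ \geq\ \cE_0,\qquad \cE_0=n_0\bar\cK^2+\kappa^2\tau. \label{bound}
\end{equation}
Equality holds if and only if
\begin{equation}
m_1=\cdots=m_{n_2}=1,\qquad \cK=\bar\cK\cdot1. \label{BPS}
\end{equation}
These are our BPS equations. For admissible fields the first one reads $(1-\Pi)\cF=0$, so they reduce to (\ref{HYM}) in the commutative limit. Their solutions are absolute minima of $\hat S$ on the Grassmannian. They satisfy its equations of motion wherever $m_{n_2}>m_{n_2+1}$, since $\hat S$ is smooth there.

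On $\CP^2$ with $c_1=0$, the bound is
\begin{equation}
\hat S\geq4\pi^2c_2\,\frac{L+1}{L+2}\left(1+\frac{2c_2}{n_0}\right),
\end{equation}
which tends to the usual instanton action.

\subsection{Solutions and Kronecker modules}

A Kronecker module is a linear map $V\otimes H_0\to H_1$, here always surjective. For $W\subset H_0$, let $VW$ be the image of $V\otimes W$. We call $n_1/n_0$ the ratio of the module. The module is \emph{stable} if $\dim VW/\dim W>n_1/n_0$ for all $0\neq W\subsetneq H_0$. It is \emph{polystable} if it is a direct sum of stable modules of the same ratio, and then the non-strict inequality holds for all $W\neq0$.

A tangential field defines such a module by $Z_A\xi=P(e_A\otimes\xi)$, where $e_A$ is an orthonormal basis of $V$. We have
\begin{equation}
P=\sum_{A,B}e_{AB}\otimes Z_A^\dagger Z_B,\qquad\sum_AZ_AZ_A^\dagger=1,\qquad\sum_AZ_A^\dagger Z_A=R. \label{Z}
\end{equation}
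King's theorem \cite{King} states that inner products on $H_0,H_1$ making both sums in (\ref{Z}) scalar exist if and only if the module is polystable. They are unique up to automorphisms once the scalars are fixed.

Let $H=\bigoplus_{j\geq0}H_j$ be the graded $\Sym V$-module generated by $H_0$ with relations $\ker P$. We write its sheaf on $\CP^N$ as $E(L)$ and call $E$ the sheaf of the field. Identify $H_j$ with the orthogonal complement of the relations in $V^{\otimes j}\otimes H_0$. Then
\begin{equation}
H_{j+2}=(V\otimes H_{j+1})\cap(\Sym^2V\otimes H_j). \label{Hj}
\end{equation}
In particular $H_2=\ker(1-M)$. This solves (\ref{BPS}) for all $N$ and $L$ in algebraic terms:
\begin{equation}
\stmt{Gauge classes of solutions correspond bijectively to isomorphism classes of polystable Kronecker modules of dimensions $(n_0,n_1)$ with $\dim H_2\geq n_2$.} \label{kron}
\end{equation}

To identify these modules we use the following growth estimate. Suppose that a polystable module has ratio at most $1+N/k$, with $k>0$ real. Let $\bigoplus B_j$ be any graded quotient of $H$, and put $b_j=\dim B_j$. Then
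\begin{equation}
b_{j+1}\leq\left(1+\frac N{k+j}\right)b_j\qquad(j\geq0). \label{growth}
\end{equation}

For the proof, choose King's inner products. Let $P^{(j)}$ be the projector from $V\otimes H_j$ onto $H_{j+1}$, and define $R^{(j)}$ and $M^{(j)}$ from it as before. We claim that $R^{(j)}\leq1+N/s$ with $s=k+j$. This holds for $j=0$. By (\ref{Hj}), $P^{(j+1)}$ projects onto $\ker(1-M^{(j)})$, so
\[
P^{(j+1)}\leq\frac{(sM^{(j)}+1)^2}{(s+1)^2}.
\]
Taking the partial trace and using (\ref{key}), we get
\begin{equation}
R^{(j+1)}\leq\frac{s^2(1+N/s)+2s+N+1}{(s+1)^2}=1+\frac N{s+1},
\end{equation}
which proves the claim. Now identify $B_j$ with the orthogonal complement of the kernel in $H_j$, and let $\pi_j$ project onto it. The kernel is a submodule, so $B_{j+1}\subset(V\otimes B_j)\cap H_{j+1}$. Hence $b_{j+1}\leq\Tr P^{(j)}(1\otimes\pi_j)=\Tr R^{(j)}\pi_j$, and (\ref{growth}) follows.

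Suppose that the sheaf of $B$ has rank $r'>0$ and slope $\mu'$. By (\ref{growth}), the sequence $b_j/\binom{k+j+N-1}N$ is non-increasing, and its limit is $r'$. On the other hand $b_j=r'\binom{j+\mu'+N}N+O(j^{N-2})$. Thus
\begin{equation}
b_j\geq r'\binom{k+j+N-1}N,\qquad\mu'\geq k-1. \label{slope}
\end{equation}

\subsection{Classification of the solutions on $\CP^N$ and $\CP^2$}

Let $N\geq2$. Fix a Hilbert polynomial $p$ of rank $r>0$, and put $n_j=p(L+j)$. For a sheaf $E$, let $\Gamma(E)$ be the multiplication map $V\otimes H^0(E(L))\to H^0(E(L+1))$. Our main results are the following.
\begin{equation}
\stmt{For all sufficiently large $L$, the map $E\mapsto\Gamma(E)$ is a bijection from the polystable sheaves on $\CP^N$ with Hilbert polynomial $p$ to the gauge classes of those solutions of (\ref{BPS}) whose sheaf is torsion-free with Hilbert polynomial $p$.} \label{mainN}
\end{equation}
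\begin{equation}
\stmt{On $\CP^2$, for every $L$ satisfying (\ref{range}), the map $E\mapsto\Gamma(E)$ is a bijection from the polystable sheaves with invariants $(r,c_1,c_2)$ to the gauge classes of all solutions of (\ref{BPS}) with these charges.} \label{main2}
\end{equation}

We prove the two statements together. Define $\rho$ and $k$ by $\rho=n_1/n_0=1+N/k$. In both cases $k>0$ and
\begin{equation}
k-1-L>\frac{c_1}r-\frac1{r^2}, \label{kk}
\end{equation}
as is shown in Appendices \ref{aB} and \ref{aC}. Consider all torsion-free slope semistable sheaves with Hilbert polynomial $p$. Let ${\cal C}$ consist of their non-zero saturated subsheaves of slope $c_1/r$, including the sheaves themselves. For a space $W$ of sections and for $G\in{\cal C}$, put
\[
\theta(W)=\dim VW-\rho\dim W,\qquad\theta(G)=\chi(G(L+1))-\rho\chi(G(L)).
\]
We use three properties.
\begin{enumerate}
\item[(a)] Every $G\in{\cal C}$ is $L$-regular, that is, $H^i(G(L-i))=0$ for $i>0$.
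\item[(b)] For $G\in{\cal C}$, the number $\theta(G)$ has the sign of $\frac{{\rm rk}\,G}rp(j)-\chi(G(j))$ for $j\gg0$. It vanishes exactly when this polynomial does.
\item[(c)] Let $E\in{\cal C}$ have Hilbert polynomial $p$. Let $0\neq W\subset H^0(E(L))$ be such that $(W,VW)$ is a quotient of a polystable module of ratio at most $\rho$. Let $G(L)$ be the saturation of the subsheaf generated by $W$. Then $G\in{\cal C}$ and $\theta(W)\geq\theta(G)$, with equality only if $W=H^0(G(L))$.
\end{enumerate}
They are proved in Appendix \ref{aB} for large $L$, and in Appendix \ref{aC} for $N=2$ under (\ref{range}). Appendix \ref{aC} also shows that, in the latter case, the sheaf of every solution is torsion-free with Hilbert polynomial $p$.

By (a), the module $\bigoplus_{j\geq0}H^0(G(L+j))$ has a linear resolution \cite{EG}. It is therefore the module $H$ built from $\Gamma(G)$. So $\Gamma(G)$ determines $G$, and $\dim H_2=\chi(G(L+2))$.

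Let $E$ be polystable, and let $E'$ be a stable summand. Suppose that some $0\neq W\subsetneq H^0(E'(L))$ has $\theta(W)\leq0$, and choose it of least dimension. Then $(W,VW)$ is stable, and (b) and (c) give
\[
0\geq\theta(W)\geq\theta(G)\geq0 .
\]
Hence $W=H^0(G(L))$, and $G\subset E'$ has the same reduced Hilbert polynomial as $E'$. This forces $G=E'$, a contradiction. So $\Gamma(E')$ is stable, and $\Gamma(E)$ is a solution by (\ref{kron}).

Conversely, take a solution whose sheaf $E$ is torsion-free with Hilbert polynomial $p$. By (\ref{slope}) and (\ref{kk}), every torsion-free quotient of $E$ has slope greater than $c_1/r-1/r^2$, and hence at least $c_1/r$. Thus $E\in{\cal C}$. The image $W$ of $H_0$ in $H^0(E(L))$ generates $E(L)$, and $\theta(W)\leq0=\theta(E)$ by (\ref{growth}). Property (c) gives $W=H^0(E(L))$. Comparing dimensions, we see that the Kronecker module of the solution is $\Gamma(E)$.

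Its stable summands are therefore of the form $\Gamma(E')$, where the $E'$ are summands of $E$. They satisfy $\theta(E')=0$, and $\theta(G)>0$ for every $G\subsetneq E'$ in ${\cal C}$. By (b), each $E'$ is stable with reduced Hilbert polynomial $p/r$. This proves (\ref{mainN}) and (\ref{main2}).

Let us note some consequences.

If $\cF=0$, the $Q_a$ generate an action of $SU(N+1)$ on $H_0$ under which $P$ is equivariant, so $E$ is a homogeneous bundle. \emph{Every other polystable sheaf gives a solution with $\cF\neq0$.}

For $r=2$, $c_1=0$, $c_2\geq2$ and $L\geq4c_2-1$, the solutions on $\CP^2$ are parametrized by the Gieseker space of complex dimension $4c_2-3$. By \cite{Don}, each irreducible $SU(2)$ instanton of charge $c_2$, anti-self-dual in the complex orientation, has exactly one counterpart among them.

For $r=1$, $c_1=0$ and $L\geq2c_2-1$, the solutions are parametrized by the Hilbert scheme of $c_2$ points. This range is optimal for $c_2\geq2$. Indeed, let $L=2c_2-2$, so that $\rho=1+2/L$, and let $I$ be the ideal sheaf of $c_2$ collinear points. Since $I$ is $L$-regular of rank one, $\Gamma(I)$ is indecomposable. The subsheaf $\cO(-1)\subset I$ gives a proper subspace with ratio $1+2/L$. Hence $\Gamma(I)$ is not polystable.

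\subsection{Localized $U(1)$ solutions}

Let $1\leq s\leq L$, and let $E$ be the $s$-th power of the ideal sheaf of the origin of $\CP^N$. Let $a_i^\dagger$ $(i=1,\dots,N)$ be creation operators and $\hat n=\sum a_i^\dagger a_i$. Let $H_0$ and $H_1$ be spanned by the Fock states with $s\leq\hat n\leq L$ and $s\leq\hat n\leq L+1$, respectively. We put
\begin{gather}
Z_0=\sqrt{1-\hat n\,\beta_{\hat n-1}},\qquad Z_i=a_i^\dagger\sqrt{\beta_{\hat n}},\\
\beta_j=\frac1k\left(1-\frac{\binom{s+N-1}N}{\binom{j+N}N}\right),\qquad
k=(L+1)\left(1-\frac{\binom{s+N-1}N}{\binom{L+N}N}\right).
\end{gather}
The numbers $j\beta_{j-1}$ increase strictly from $0$ at $j=s$ to $1$ at $j=L+1$, so $\sum Z_AZ_A^\dagger=1$ on $H_1$. Moreover $(j+N)\beta_j-j\beta_{j-1}=N/k$, so $R=1+N/k$.

After the states are rescaled level by level, the $Z_A$ become the multiplications by the homogeneous coordinates on $H^0(E(L))$. Since $E$ is $s$-regular, $\dim H_2=\chi(E(L+2))$. Hence (\ref{Z}) gives an exact solution of (\ref{BPS}) for every $N\geq2$ and $L\geq s$. It has $\cF\neq0$, because $E$ is not locally free. On $\CP^2$ its charge is $c_2=s(s+1)/2$. These solutions are compact analogues of the rotationally symmetric instantons on noncommutative ${\mathbb C}^N$ \cite{KS}.

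\subsection{Minima of the unweighted action on $\CP^2$}

The bound (\ref{bound}) is exact for $\hat S$. It also controls the polynomial action $S$ of \cite{SSU} on tangential fields. Fix charges for which a polystable sheaf exists on $\CP^2$, and let $L$ be large. Then $\cE_0=O(\kappa^2)$.

On a BPS solution, $\sum_{i>n_2}u_i^2=\cE_0$, so $m_i=O(1/\kappa)$ for $i>n_2$. The solution is therefore admissible, and (\ref{Sspec}) gives $S\leq\frac v2\cE_0$.

Now take any admissible field of the same charges with $S\leq\frac v2\cE_0$. By (\ref{Sspec}), $m_i=O(1/\kappa)$ for $i>n_2$ and $1-m_i=O(1/\kappa^2)$ for $i\leq n_2$. These fields thus form a compact subset of the open set of admissible fields. On this subset $w(m_i)\leq1+O(\kappa^{-2})$ for all $i$. So $S$ attains a minimum $S_{\min}$ on the admissible fields, and (\ref{w}) and (\ref{bound}) give
\begin{equation}
\left(1-O(\hbar^2)\right)\frac v2\cE_0\leq S_{\min}\leq S({\rm BPS})\leq\frac v2\cE_0 .
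\end{equation}
In each such sector, $S$ restricted to tangential fields therefore has an exact local minimum. Every BPS solution attains the minimal value up to a relative error $O(\hbar^2)$.

\section{Conclusions}\label{s5}

We constructed the tangential instanton equations on noncommutative $\CP^N$ and derived them from a Bogomolny bound which is exact at finite $\hbar$. For these equations the three questions of \cite{SSU} have the following answers. The equations are solved systematically by (\ref{kron}). Solutions with non-zero curvature exist for every $N\geq2$. On $\CP^2$, in the range (\ref{range}), they are classified by the integer charges $(r,c_1,c_2)$ and a point of the Gieseker moduli space.

The following problems remain open.
\begin{enumerate}
\item We checked the commutative limit of the equations. Does the solution attached to a slope stable bundle converge to its smooth instanton as $L\to\infty$?
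\item For $N\geq3$, are there solutions with the same $n_0,n_1,n_2$ besides those in (\ref{mainN})? Are the solutions in (\ref{mainN}) always admissible? We proved admissibility only for $N=2$ and large $L$.
\item If (\ref{TT}) is dropped, do the constant tensor equations of \cite{SSU} have non-flat solutions?
\end{enumerate}

\appendix

\section{Proof that (\ref{TT}) has no solution}\label{aA}

Let $\gamma_a$ be real symmetric gamma matrices of ${\mathbb R}^8$, and put $X=T_{abcd}\gamma_a\gamma_b\gamma_c\gamma_d$. This matrix is symmetric, and it is traceless on each of the two eight-dimensional half-spin spaces.

The square $X^2$ has components of degrees $0$, $4$ and $8$ only. The component of degree $4$ is proportional to the total antisymmetrization of $T_{abef}T_{efcd}$, which vanishes by (\ref{TT}). So $X^2$ is a scalar on each half-spin space. There $X$ either vanishes or has two opposite eigenvalues of multiplicity four.

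A two-form $\omega=\omega_{ab}\gamma_a\gamma_b$ acts by skew matrices. The equation $X\omega=-\omega X$ requires at most that two skew $4\times4$ blocks vanish on each half-spin space. These are at most $24$ linear conditions on $28$ unknowns, so there is a solution $\omega\neq0$.

For any two-form $\eta$, the trace $\tr X\omega\eta$ is a fixed non-zero multiple of $T_{abcd}\omega_{ab}\eta_{cd}$, and it is symmetric in $\omega$ and $\eta$. Anticommutation gives $\tr X\omega\eta=-\tr X\eta\omega$, so the trace vanishes. Hence $T_{abcd}\omega_{ab}=0$. This contradicts (\ref{TT}), which makes $T$ invertible on two-forms.

\section{Proof of (a), (b) and (c) for large $L$}\label{aB}

Put $\mu=c_1/r$. From $p(L)=r\binom{L+\mu+N}N+O(L^{N-2})$ we get $k=L+\mu+1+O(1/L)$, which gives (\ref{kk}).

Torsion-free slope semistable sheaves with a fixed Hilbert polynomial form a bounded family. So do their saturated subsheaves of the same slope \cite[Theorem 3.3.7 and Lemma 1.7.9]{HL}. Hence there is an $m$ such that all members of ${\cal C}$ are $m$-regular, and they have finitely many Hilbert polynomials. This proves (a) for $L\geq m$, and it makes the estimates below uniform.

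For (b), put $y(j)=\frac{{\rm rk}\,G}rp(j)-\chi(G(j))$, a polynomial of degree less than $N$. Then $\theta(G)=\rho\,y(L)-y(L+1)$. If $y\neq0$, this is asymptotic to $(N-\deg y)\,y(L)/L$, as required.

For (c), apply (\ref{slope}) to the graded submodule generated by $W$. By (\ref{kk}) and the semistability of $E$, the subsheaf of $E$ which it defines has slope $\mu$. So $G\in{\cal C}$. Let $q_0$ and $q_1$ be the codimensions of $W$ and $VW$ in $H^0(G(L))$ and $H^0(G(L+1))$. Then
\begin{equation}
\theta(W)-\theta(G)=\rho q_0-q_1 . \label{qq}
\end{equation}
The first inequality in (\ref{slope}) gives $q_0=O(L^{N-2})$.

The module $\bigoplus_{j\geq m}H^0(G(j))$ is generated in degree $m$, and so is its quotient by the submodule generated by $W$. Macaulay's theorem for modules \cite{Hul,Gas} gives $q_1\leq q_0^{\langle l\rangle}$, where $l=L-m$. Here $q^{\langle l\rangle}$ is the largest dimension in degree $l+1$ of a graded quotient of a polynomial ring having dimension $q$ in degree $l$. This value is attained in every polynomial ring whose part of degree $l$ has dimension at least $q$.

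For large $L$ we have $q_0\leq\binom{l+N-1}{N-1}$, so $N$ variables suffice. The estimate (\ref{growth}) for the vacuum of $\CP^{N-1}$ at level $l$ then gives
\[
q_1\leq\left(1+\frac{N-1}{l+1}\right)q_0 .
\]
The factor is less than $\rho=1+N/k$ for large $L$. Hence (\ref{qq}) is positive unless $q_0=0$, in which case it vanishes.

\section{Proof of the statements used for $\CP^2$}\label{aC}

Assume (\ref{range}), and put
\[
x=L+1+\frac{c_1}r>1,\qquad\epsilon=\frac{\Delta}{r^2(x+1)}<\frac1{r^2}.
\]
The Riemann-Roch formula gives $p_j:=p(L+j)=\frac r2(x+j)(x+j+1)-\frac\Delta{2r}$. Hence $k=x-\epsilon>0$, which gives (\ref{kk}). With $\rho_j=1+2/(k+j)$, we find
\begin{equation}
\rho_jp_j-p_{j+1}=\frac{r\epsilon j}{k+j}<1 . \label{gap}
\end{equation}
If $\Delta<0$, there is no slope semistable sheaf, by Bogomolov's inequality \cite[Theorem 3.4.1]{HL}. There is no solution either, since $p_2\leq\dim H_2\leq\rho_1p_1$ contradicts (\ref{gap}). So we assume $\Delta\geq0$.

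\subsection*{The sheaf of a solution}

Let $h_j=\dim H_j$. By (\ref{growth}), (\ref{gap}) and integrality, $h_j\leq p_j$ for all $j$. In particular $h_2=p_2$.

Suppose that $h_i=p_i$ for $i\leq j+2$. No non-zero element of $H_j$ is annihilated by $V$. Otherwise the quotient by that element would give $p_{j+1}\leq\rho_j(p_j-1)<p_{j+1}$. Consider the Koszul complex
\[
0\to\Lambda^3V\otimes H_j\to\Lambda^2V\otimes H_{j+1}\to V\otimes H_{j+2}\to H_{j+3}\to0 ,
\]
which computes ${\rm Tor}(H,{\mathbb C})$ in degree $j+3$. We have just seen that ${\rm Tor}_3$ vanishes in this degree. So do ${\rm Tor}_0$ and ${\rm Tor}_1$, because $H$ has generators in degree $0$ and relations in degree $1$. Therefore
\[
h_{j+3}=3p_{j+2}-3p_{j+1}+p_j+\dim{\rm Tor}_2=p_{j+3}+\dim{\rm Tor}_2 .
\]
The upper bound forces $h_{j+3}=p_{j+3}$ and ${\rm Tor}_2=0$ in this degree.

By induction, $H$ has Hilbert function $p_j$ and a linear resolution of length at most two. Its sheaf version is
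\[
0\to\cO(-2)^{b}\to\cO(-1)^{a}\to\cO^{n_0}\to E(L)\to0 .
\]
Since $H^1(\cO(j-1))=H^2(\cO(j-2))=0$ for $j\geq0$, we get $H_j=H^0(E(L+j))$.

Let ${\cal T}$ be the torsion of $E$. By (\ref{slope}), the slope of $E/{\cal T}$ is at least $c_1/r-\epsilon>(c_1-1)/r$. So $c_1({\cal T})=0$, and ${\cal T}$ has finite length. The space $W=H^0({\cal T}(L))\subset H_0$ then satisfies $\dim VW\leq\dim W$. Since $\rho>1$, polystability forces $W=0$. Thus $E$ is torsion-free with Hilbert polynomial $p$.

\subsection*{Properties (a) and (b)}

Let $G\in{\cal C}$ have rank $r'$, and write
\[
\chi(G(L+j))=\frac{r'}2(x+j)(x+j+1)-\delta .
\]
Bogomolov's inequality for $G$ and for the corresponding quotient gives $0\leq\delta\leq\Delta/2r$. The polynomial $y$ in Appendix \ref{aB} is now a constant and $\theta(G)=(\rho-1)y$, which proves (b).

For $j\geq-1$ and any $W\subset H^0(G(L+j))$, we have
\begin{equation}
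\dim VW\geq\left(1+\frac2{x+j}\right)\dim W. \label{low}
\end{equation}
Indeed, a violating $W$ of least dimension is a stable Kronecker module with ratio at most $1+2/k'$ for some $k'>x+j$. By (\ref{slope}), it generates a subsheaf of slope greater than $x+j-1$. This is the slope of $G(L+j)$, so semistability is contradicted.

Given spaces $W_j\subset H^0(G(L+j))$ with $VW_j\subset W_{j+1}$, define $d_j$ by
\[
\dim W_j=\frac{r'}2(x+j)(x+j+1)-d_j .
\]
Then $d_j-\delta$ is an integer, and (\ref{low}) becomes
\begin{equation}
(x+j)(d_{j+1}-d_j)\leq2d_j. \label{d1}
\end{equation}

Take $W_j=H^0(G(L+j))$. For $j\geq-2$ the slope of $G(L+j)$ exceeds $-3$, so $H^2(G(L+j))=0$ by Serre duality. Thus $d_j=\delta-h^1(G(L+j))$, which equals $\delta$ for large $j$. If $d_{j+1}=\delta$ and $j\geq-1$, then (\ref{d1}) gives
\[
h^1(G(L+j))\leq\frac{2\delta}{x+j+2}\leq\frac{\Delta}{r(x+1)}<1 .
\]
Descending induction yields $H^1(G(L-1))=0$, which proves (a).

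\subsection*{Property (c)}

As in Appendix \ref{aB}, the subsheaf defined by $W$ has slope $c_1/r$, and $G\in{\cal C}$. Take $W_j=\Sym^jV\cdot W$. Then $d_j$ is eventually constant, and $q_j=d_j-\delta$ for $j=0,1$. The estimate (\ref{growth}) reads
\begin{equation}
(k+j)(d_{j+1}-d_j)\geq2d_j-r'\epsilon(x+j+1),\qquad r'\epsilon<1. \label{d2}
\end{equation}

Suppose that $d_1\geq d_0+1$. Then (\ref{d1}) gives $2d_0\geq x$, so $2d_1\geq x+2$. Whenever $2d_j\geq x+j+1$, (\ref{d2}) and integrality give $d_{j+1}\geq d_j+1$, so the same condition holds for $j+1$. Hence $d_j\to\infty$, a contradiction.

Therefore $q_1\leq q_0$. By (\ref{qq}), $\theta(W)-\theta(G)\geq(\rho-1)q_0$, which proves (c).

\end{document}
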